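\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fR}{\mathfrak{R}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Local masses of the affine Toda system]{Local masses of the
$\mathbf{B}_2^{(1)}$ affine Toda system:\\ a short proof by Gram determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cui, Wei, Yang and Zhang proved that the local mass of a blow-up sequence for the
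singular $\mathbf{B}_2^{(1)}$ affine Toda system lies in an orbit of the affine Weyl
group, up to a vector in $4\Z^3$. We give a short proof, which also shows that this
vector can be taken to be zero. The proof uses a single rescaling. It needs no bubble
decomposition and no classification of entire solutions. A subharmonic function built
from the Lax pair shows that every affine Weyl image of the local mass is
nonnegative, and the Pohozaev identity then forces one image to vanish. The argument
also covers the singular sinh-Gordon equation and the affine systems of types
$\mathbf{A}$ and $\mathbf{C}^t$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

This article is about the concentration of mass for solutions of the
$\mathbf{B}_2^{(1)}$ affine Toda system
\begin{equation}\label{system}
\begin{cases}
\Delta u_i+\sum\limits_{j=1}^3a_{ij}e^{u_j}=4\pi\gamma_i\delta_0,\quad i=1,2,3,\\
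u_1+u_2+2u_3=0,
\end{cases}
\qquad
A=(a_{ij})=\begin{pmatrix}1&0&-1\\0&1&-1\\-\frac12&-\frac12&1\end{pmatrix},
\end{equation}
in the unit disk $B_1\subset\R^2$. Here $\delta_0$ is the unit point mass at the
origin and $\gamma_i>-1$. The equations force $\gamma_1+\gamma_2+2\gamma_3=0$.
Without the source, \eqref{system} is an integrable system \cite{FG} which describes
a class of minimal surfaces in $\mathbb{S}^4$ \cite{FPPS}. For $u_1=u_2$ it is the
sinh-Gordon equation.

Quantization of mass for exponential equations goes back to the work of Brezis--Merle
\cite{BM} and Li--Shafrir \cite{LS} on the Liouville equation. For Toda systems of
types $\mathbf{A}_n$, $\mathbf{B}_n$, $\mathbf{C}_n$ and $\mathbf{G}_2$,
Lin--Wei--Yang--Zhang \cite{LWYZ} (in rank two) and Lin--Yang--Zhong \cite{LYZ}
determined the local masses up to integer corrections, in terms of the Weyl group.
For constant coefficients, Nie \cite{Nie} recently removed these corrections for all
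simple Lie algebras. He compares the holomorphic $W$-invariants at the source and on
a circle that encloses all the concentrating mass. His invariants are built from the
inverse of the Cartan matrix, which does not exist in the affine case.

In the affine case without sources, the local masses were found by
Jost--Wang--Ye--Zhou \cite{JWYZ} for the sinh-Gordon equation and by Liu--Wang
\cite{LW} for \eqref{system}. Cui--Wei--Yang--Zhang \cite{CWYZ} treated
\eqref{system} with a source, and Cui--Nie--Yang \cite{CNY} extended their method to
types $\mathbf{A}$ and $\mathbf{C}^t$. That method selects all bubbling disks,
estimates the necks between them, and merges the disks into groups by induction. The
mass gained at each step is computed from the classification of entire solutions
\cite{LWY} and from the total mass formula for several sources
\cite[Theorem 8.1]{LYZ}. Our aim is to prove the main theorem of \cite{CWYZ} without
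any of these ingredients.

Consider solutions $\mathbf{u}^k=(u_1^k,u_2^k,u_3^k)$ of \eqref{system}, smooth in
$B_1\setminus\{0\}$ and continuous up to $\p B_1$, such that
\begin{equation}\label{hyp}
\max_{\p B_1}u_i^k-\min_{\p B_1}u_i^k\le C,\qquad
\int_{B_1}e^{u_i^k}\dd x\le C,\qquad i=1,2,3.
\end{equation}
As usual, a subsequence is taken so that the local mass
$\bm\sigma=(\sigma_1,\sigma_2,\sigma_3)$ is defined:
\begin{equation}\label{mass}
\sigma_i=\frac1{2\pi}\lim_{r\to0}\lim_{k\to\infty}\int_{B_r}e^{u_i^k}\dd x.
\end{equation}
Put $\mu_i=1+\gamma_i>0$. Let $\fR_i$ be the involution of $\R^3$ which changes only
the $i$-th coordinate, by
\begin{equation}\label{refl}
(\fR_i\bm\sigma)_i=\sigma_i+4\mu_i-2\sum_ja_{ij}\sigma_j.
\end{equation}
These involutions generate an action of the affine Weyl group of type
$\mathbf{B}_2^{(1)}$. Following \cite{CWYZ}, we write $\Gamma(\bm\mu)$ for the orbit
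of $\mathbf{0}$.

\begin{theorem}\label{main}
For every sequence of solutions of \eqref{system} satisfying \eqref{hyp}, the local
mass $\bm\sigma$ belongs to $\Gamma(\bm\mu)$. The same holds if the last equation in
\eqref{system} is replaced by $u_1^k+u_2^k+2u_3^k=C_k$, with arbitrary constants
$C_k$.
\end{theorem}

This contains \cite[Theorem 1.1]{CWYZ}, which gives
$\bm\sigma\in\Gamma(\bm\mu)+4\Z^3$ under \eqref{hyp} and the further assumption that
$0$ is the only blow-up point. In \cite[Section 3]{CWYZ} the orbit is listed as eight
families, each with two integer parameters. These families can be written as follows.

\begin{corollary}\label{explicit}
In Theorem \ref{main} we have
\[
\sigma_3=\tfrac14\big(\xi_1^2+\xi_2^2-\mu_1^2-\mu_2^2\big),\qquad
\sigma_i=\sigma_3+2(\mu_i-\xi_i),\quad i=1,2,
\]
where $(\xi_1,\xi_2)$ is congruent modulo $8\Z^2$ to $(\pm\mu_1,\pm\mu_2)$ or to
$(4\pm\mu_2,4\pm\mu_1)$, with independent signs.
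\end{corollary}

The idea of the proof is to obtain quantization from inequalities. A vector which
satisfies the Pohozaev identity, and whose whole orbit is nonnegative, can be
reflected down to $\mathbf{0}$. To prove that the orbit of $\bm\sigma$ is
nonnegative, we form a Gram determinant from solutions of the Lax pair. Its
logarithm, added to the Newtonian potential of one of the densities, is subharmonic.
Hence its circular means are nondecreasing, however the bubbles are arranged. Outside
the region of concentration the Lax pair degenerates to an Euler equation, and the
determinant becomes a Vandermonde determinant times a power of $z$. The monotonicity
then gives exactly the inequalities we need.

\begin{rmk}
Several ingredients are known. The two asymptotics in Proposition \ref{neck} are of
standard type, and they play the same role in \cite{Nie}. The unfolding of
\eqref{system} into a periodic lattice is used in \cite{CNY}. The descent in
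Section \ref{sec-weyl} adapts the minimal element argument of
\cite[Section 3]{CWYZ}; nonnegativity along a Weyl orbit is also exploited for Bethe
equations in \cite{MV}. The linear system \eqref{lax} is the classical Lax pair
\cite{FG}, in the form used for harmonic sequences \cite{BW}. Unitary monodromy is
used to study masses in \cite{LWYZ,LYZ,LLWYZ}. The Gram determinant is that of the
binary Darboux transformation \cite{MS,NW}. What we believe to be new is its use to
prove the mass inequalities \eqref{K}, and the reduction of the theorem to them. A
preprint of Nie on affine blow-up masses is listed in the bibliography of
\cite{Nie2}; we have not seen it.
\end{rmk}

\begin{rmk}
We use that the coefficients in \eqref{system} are constant, as they are in
\cite[Theorem 1.1]{CWYZ}. We make no claim about the system with variable weights on
a surface, which is considered as an application in \cite{CWYZ}.
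\end{rmk}

Section \ref{sec-neck} contains the rescaling and the Pohozaev identity.
Section \ref{sec-weyl} gives a criterion for membership in $\Gamma(\bm\mu)$.
Section \ref{sec-lax} proves two lemmas on the Lax pair, and Section \ref{sec-proof}
uses them to verify the criterion. Section \ref{sec-other} treats the sinh-Gordon
equation and higher rank.

We identify $\R^2$ with $\C$, so that $\Delta=4\p\pb$. The disk of radius $t$ about
$0$ is $B_t$, and $\langle g\rangle_t$ is the mean of $g$ over $\p B_t$. Apart from
textbook facts, the only result we quote is the Brezis--Merle inequality
\cite[Theorem 1]{BM}: for a disk $D$ and $t>0$,
\begin{equation}\label{BM}
v=0\ \text{on }\p D,\quad t\|\Delta v\|_{L^1(D)}\le2\pi
\quad\Longrightarrow\quad \int_De^{t|v|}\le2\pi(\operatorname{diam}D)^2.
\end{equation}

\section{Rescaling and Pohozaev identity}\label{sec-neck}

We first write \eqref{system} as a periodic lattice. Let $N=4$, and let
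$\iota:\Z\to\{1,2,3\}$ be the $N$-periodic sequence with period $1,3,2,3$. For all
$n\in\Z$ and all vectors $(x_j)$,
\begin{equation}\label{fold}
\iota(n)\ne\iota(n+1),\qquad
\sum_ja_{\iota(n)j}x_j=x_{\iota(n)}-\tfrac12x_{\iota(n-1)}-\tfrac12x_{\iota(n+1)}.
\end{equation}
Define real numbers $s_n,\alpha_n,\beta_n$ for $n\in\Z$ by
\begin{equation}\label{sab}
s_n=\tfrac14\sigma_{\iota(n)},\qquad
\alpha_{n+1}-\alpha_n=\mu_{\iota(n)},\quad\sum_{n=1}^N(\alpha_n-n)=0,\qquad
\beta_n=\alpha_n+s_n-s_{n-1}.
\end{equation}

By \eqref{mass} and a diagonal argument, there are $\rho_k\to0$ such that, for each
$i$, the integrals of $e^{u_i^k}$ over $B_{\rho_k}$ and over $B_{\rho_k^3}$ both tend
to $2\pi\sigma_i$. Put $r_k=\rho_k^2$; we may assume $r_k<1/6$. On
$B_{1/r_k}\setminus\{0\}$ define $q_n$ and $w_n$, $n\in\Z$, by
\[
q_n(z)=\tfrac18r_k^2\exp\big(u^k_{\iota(n)}(r_kz)\big),\qquad
w_{n+1}-w_n=\log q_n,\quad\sum_{n=1}^Nw_n=0.
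\]
Their dependence on $k$ is not displayed. By the choice of $r_k$,
\begin{equation}\label{conc}
\lim_{k\to\infty}\frac1\pi\int_{B_t}q_n=s_n\qquad\text{for every }t>0.
\end{equation}

Since $u_1^k+u_2^k+2u_3^k$ is constant, $w_{n+N}-w_n$ is independent of $z$ and $n$.
Thus $\p w_n$ is $N$-periodic in $n$ with zero sum over a period, and so are
$\alpha_n-n$ and $\beta_n-n$. Such a sequence is determined linearly by its
successive differences. By \eqref{system} and \eqref{fold} we have
$\p\pb\log q_n=q_{n+1}-2q_n+q_{n-1}$ for $z\neq0$, and therefore
\begin{equation}\label{toda}
\p\pb w_n=q_n-q_{n-1}.
\end{equation}

\begin{proposition}\label{neck}
The following hold for every $n$.
\begin{enumerate}[(a)]
\item For fixed $k$ and $z\to0$, we have $q_n=O(|z|^{2\gamma_{\iota(n)}})$ and
$z\p w_n\to\alpha_n-n$.
\item As $k\to\infty$, we have $q_n\to0$ and $z\p w_n\to\beta_n-n$, locally uniformly
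in $\C\setminus\{0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In Green's representation of $u_i^k$ on $B_1$, the boundary term and the term coming
from the regular part of the kernel have bounded gradients in $B_{1/2}$, by
\eqref{hyp}. After rescaling we get, for $0<|z|<1/(2r_k)$,
\begin{equation}\label{green}
\p w_{n+1}-\p w_n=\frac{\gamma_{\iota(n)}}z+\frac1\pi\int_{B_{1/r_k}}
\frac{(q_{n+1}-2q_n+q_{n-1})(\zeta)}{z-\zeta}\dd A(\zeta)+O(r_k).
\end{equation}

(a) The function $g_n=\log q_n-2\gamma_{\iota(n)}\log|z|$ has integrable Laplacian.
For any $t>0$, apply \eqref{BM} on a small enough disk, after subtracting a harmonic
function. This shows that $e^{tg_n}$ is integrable near $0$. By H\"older's inequality
all the $q_n$ lie in $L^{1+\eta}$ near $0$ for some $\eta>0$, so $g_n$ is bounded
there. This is the first claim. The second follows from \eqref{green}, because
$|z|\int_\C|\zeta|^{\eta-2}|z-\zeta|^{-1}\dd A(\zeta)=C_\eta|z|^\eta$ for
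$0<\eta<1$.

(b) Let $D$ be a disk with $0\notin\overline D$. By \eqref{conc}, $\int_Dq_n\to0$
for all $n$. Write $\log q_n=v_n+H_n$, with $H_n$ harmonic and $v_n=0$ on $\p D$. By
\eqref{BM}, $e^{|v_n|}$ is bounded in $L^2(D)$ for large $k$. The subharmonic
function $e^{H_n/2}=q_n^{1/2}e^{-v_n/2}$ then tends to $0$ in $L^1(D)$, hence locally
uniformly. So $q_n\to0$ in $L^2_{\rm loc}(D)$ for all $n$. Interior estimates now
bound $v_n$ in $L^\infty_{\rm loc}(D)$, and $q_n\to0$ locally uniformly.

Now let $z$ range over a compact subset of $\C\setminus\{0\}$, and split
$\frac1\pi\int q_n(\zeta)(z-\zeta)^{-1}\dd A$ at $|\zeta|=1/R$ and $|\zeta|=R$, with
$R$ large. The inner part is $s_n/z+O(1/R)+o(1)$ by \eqref{conc}. The middle part is
$o(1)$, and the outer part is $O(1/R)$ by \eqref{hyp}. Hence \eqref{green} tends to
$(\gamma_{\iota(n)}+s_{n+1}-2s_n+s_{n-1})/z=(\beta_{n+1}-\beta_n-1)/z$, as required.
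\end{proof}

\begin{proposition}\label{poh}
The local mass satisfies the Pohozaev identity
\begin{equation}\label{P}
\sum_{n=1}^N(s_n-s_{n-1})^2=2\sum_{n=1}^N\mu_{\iota(n)}s_n.
\end{equation}
\end{proposition}

\begin{proof}
All sums are over a period. Let $S=\sum(\p w_n)^2$ and $E=\sum q_n$. By \eqref{toda}
and summation by parts, $\pb S=-2\sum q_n\p\log q_n=-2\p E$. Thus
$\pb(zS)+2\p(zE)=2E$, and integration gives
\[
\langle z^2S+2|z|^2E\rangle_1-\langle z^2S+2|z|^2E\rangle_t
=\frac2\pi\int_{B_1\setminus B_t}E.
\]
Let $t\to0$ and then $k\to\infty$. Proposition \ref{neck} gives
$\sum(\beta_n-n)^2-\sum(\alpha_n-n)^2=2\sum s_n$. By \eqref{sab} and summation by
parts, the left side equals $\sum(s_n-s_{n-1})^2-2\sum\gamma_{\iota(n)}s_n$.
\end{proof}

\section{The set $\Gamma(\bm\mu)$ and the affine Weyl group}\label{sec-weyl}

In this section $\bm\sigma$ is an arbitrary real vector, and $s_n,\beta_n$ are
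defined from it by \eqref{sab}. For $p\in\Z$ consider the condition
\begin{equation}\label{K}
s_p+\sum_{l=1}^m(\beta_{j_l}-\alpha_{p+l})\ge0
\qquad\text{for all }m\ge0\text{ and all integers }p<j_1<\dots<j_m.
\end{equation}
For $m=0$ it says that $s_p\ge0$.

\begin{proposition}\label{criterion}
If $\bm\sigma$ satisfies \eqref{P}, and \eqref{K} for every $p$, then
$\bm\sigma\in\Gamma(\bm\mu)$.
\end{proposition}

\begin{proof}
By \eqref{refl} and \eqref{fold}, $\fR_i$ makes the substitution
\begin{equation}\label{swap}
s_n\longmapsto\mu_{\iota(n)}+s_{n-1}+s_{n+1}-s_n=s_n+\beta_{n+1}-\beta_n
\end{equation}
at all $n$ with $\iota(n)=i$. No two such $n$ are adjacent. So $\fR_i$ interchanges
$\beta_n$ and $\beta_{n+1}$ for these $n$, and fixes the other $\beta_j$.

\medskip\noindent\textbf{Step 1.} \emph{Each $\fR_i$ preserves the hypotheses.}
Viewed as a quadratic equation in $s_n$, identity \eqref{P} has its two roots
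interchanged by \eqref{swap}. So \eqref{P} is preserved. If $\iota(p)\ne i$, then
$\fR_i$ fixes $s_p$ and permutes the $\beta_j$ with $j>p$, so it preserves \eqref{K}
at $p$. If $\iota(p)=i$, then $\fR_i\bm\sigma$ satisfies \eqref{K} at $p-1$, by the
previous case. But \eqref{K} at $p-1$ always implies \eqref{K} at $p$: apply it to
the indices $p,j_1,\dots,j_m$ and use $s_{p-1}+\beta_p-\alpha_p=s_p$.

\medskip\noindent\textbf{Step 2.} \emph{Descent.}
The set $\{\beta_n:n\in\Z\}$ is a finite union of cosets of $N\Z$, and it is the same
at all points of the orbit of $\bm\sigma$. Let $d>0$ be the least distance between two
of its distinct elements. If $\beta_{n+1}<\beta_n$ for some $n$, apply
$\fR_{\iota(n)}$. This lowers $s_1+\dots+s_N$ by at least $d$, while all $s_j$ stay
nonnegative by Step 1. After finitely many steps we reach a point with
$\beta_{n+1}\ge\beta_n$ for all $n$. Summation by parts turns \eqref{P} into
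\[
\sum_{n=1}^Ns_n\big(\mu_{\iota(n)}+\beta_{n+1}-\beta_n\big)=0.
\]
At the point reached, every bracket is positive and every $s_n\ge0$. Hence this point
is $\mathbf{0}$.
\end{proof}

\section{Two lemmas on the Lax pair}\label{sec-lax}

In this section $k$ is fixed. Let $\widetilde B$ be the universal cover of
$B_3\setminus\{0\}$, with polar coordinates $(r,\theta)$ and base point $z=1$. Write
$(Tf)(r,\theta)=f(r,\theta+2\pi)$. On $\widetilde B$ consider the linear system
\begin{equation}\label{lax}
\p f_n=f_{n+1}+(\p w_n)f_n,\qquad\pb f_n=-q_{n-1}f_{n-1},\qquad n\in\Z.
\end{equation}
Put $h_n=e^{-w_n}$, so that $h_n=q_nh_{n+1}$. Let $X$ be the Banach space of complex
sequences with finite norm
\[
\sup_n|f_n|+\Big(\sum_nh_n(1)|f_n|^2\Big)^{1/2}.
\]
The ratios $h_n/h_{n+1}$ and $h_n(z)/h_n(1)$ are periodic in $n$. So both shifts are
bounded on $X$, and the weights $h_n(z)$ give an equivalent norm. The coefficients of
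\eqref{lax} are also periodic in $n$. They therefore define bounded operators on $X$
and on $\ell^\infty$, which depend smoothly on $z$.

Computing $\pb\p f_n-\p\pb f_n$ from \eqref{lax} gives
$(\p\pb w_n-q_n+q_{n-1})f_n$, which vanishes by \eqref{toda}. So the system is
compatible, and every $f(1)\in X$ extends to a unique smooth solution
$f:\widetilde B\to X$. A \emph{solution of \eqref{lax}} will always mean such a map.
If $f$ is a solution, so is $Tf$.

Let $P$ be the monic polynomial whose roots are the distinct elements of the finite
set $\{e^{2\pi\ii\alpha_n}:n\in\Z\}$. Its roots are simple, and it does not depend on
$k$.

\begin{lemma}\label{monodromy}
For every solution $f$ of \eqref{lax}, the sum $\sum_nh_n|f_n|^2$ is constant and
$P(T)f=0$.
\end{lemma}

\begin{proof}
The $\ell^2$-valued function $c=(h_n^{1/2}f_n)$ satisfies
\[
\mathrm{d}c_n=\tfrac12(\p w_n\dd z-\pb w_n\dd\bar z)\,c_n
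+q_n^{1/2}c_{n+1}\dd z-q_{n-1}^{1/2}c_{n-1}\dd\bar z.
\]
The coefficient matrix is skew-Hermitian, so $\|c\|_{\ell^2}$ is constant. On
$|z|=r$ this is an ordinary differential equation in $\theta$. By
Proposition \ref{neck}(a), its coefficient tends in operator norm to
$\operatorname{diag}(\ii(\alpha_n-n))$ as $r\to0$, uniformly in $\theta$. Hence its
period map $M_r$ tends to $\operatorname{diag}(e^{2\pi\ii\alpha_n})$, and
$\|P(M_r)\|\to0$. The function $P(T)c$ solves the same system, so its norm is
constant too. At the point $(r,0)$ this norm is at most $\|P(M_r)\|\,\|c\|_{\ell^2}$.
It is therefore zero.
\end{proof}

\begin{lemma}\label{gram}
Let $f^1,\dots,f^m$ be solutions of \eqref{lax} with $Tf^l=\lambda_lf^l$ and
$|\lambda_l|=1$. Let $F_j$ be the column vector $(f_j^1,\dots,f_j^m)^t$. Fix
$n\in\Z$ and form the $m\times m$ matrix
\[
G=\sum_{j\le n}h_jF_jF_j^*.
\]
Then $\det G$ is single-valued. If it is positive on $\p B_1$ and $\p B_2$, then
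\begin{equation}\label{mono}
\langle\log\det G\rangle_2-\langle\log\det G\rangle_1
\ge-\frac{2\log2}\pi\int_{B_2}q_n.
\end{equation}
\end{lemma}

\begin{proof}
The matrix $G$ is nonnegative, and it is bounded by Lemma \ref{monodromy}. The map
$T$ conjugates it by the unitary matrix $\operatorname{diag}(\lambda_l)$. So $\det G$
is single-valued, and for $\varepsilon>0$ the function
$\psi=\log\det(G+\varepsilon I)$ is single-valued and bounded.

Since the $f^l$ are smooth with values in $X$, we may differentiate $G$ term by term.
By \eqref{lax},
\[
\p(h_jF_j)=h_jF_{j+1},\qquad
\p(h_jF_jF_j^*)=h_jF_{j+1}F_j^*-h_{j-1}F_jF_{j-1}^*.
\]
The sum telescopes, and we obtain
\[
\p G=h_nF_{n+1}F_n^*,\qquad\pb G=h_nF_nF_{n+1}^*,\qquad
\p\pb G=h_n\big(F_{n+1}F_{n+1}^*-q_nF_nF_n^*\big).
\]
Put $K=(G+\varepsilon I)^{-1}$, $a=h_nF_n^*KF_n$ and $b=h_nF_{n+1}^*KF_{n+1}$. Then
$b\ge0$, and $a\le1$ because $h_nF_nF_n^*\le K^{-1}$. Now
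$\p\pb\psi=\tr(K\,\p\pb G)-\tr(K\,\pb G\,K\,\p G)=b-q_na-ab$, that is,
\begin{equation}\label{key}
q_n+\p\pb\psi=(1-a)(q_n+b)\ge0.
\end{equation}

Let $\phi(z)=\frac2\pi\int_{B_3}\log|z-\zeta|\,q_n(\zeta)\dd A(\zeta)$. Then
$\p\pb\phi=q_n$, and $\phi$ is bounded in $B_3$ by Proposition \ref{neck}(a). By
\eqref{key}, $\phi+\psi$ is subharmonic in $B_3\setminus\{0\}$. So
$\langle\phi+\psi\rangle_t$ is a bounded convex function of
$\log t\in(-\infty,\log3)$, and hence is nondecreasing. Finally,
\[
\langle\phi\rangle_2-\langle\phi\rangle_1
=\int_1^2\frac2{\pi t}\Big(\int_{B_t}q_n\Big)\dd t
\le\frac{2\log2}\pi\int_{B_2}q_n.
\]
Letting $\varepsilon\to0$ gives \eqref{mono}.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{explicit}}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{poh} and \ref{criterion}, it suffices to prove \eqref{K} for the
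local mass. The case $m=0$ is clear. Fix $m\ge1$ and $p<j_1<\dots<j_m$.

\medskip\noindent\textbf{Step 1.} \emph{The limit of the Lax pair.}
By Proposition \ref{neck}(b) and periodicity, the coefficients of \eqref{lax}
converge as $k\to\infty$, locally uniformly and in the operator norm of
$\ell^\infty$, to those of
\begin{equation}\label{limit}
\p f_j=f_{j+1}+\frac{\beta_j-j}zf_j,\qquad\pb f_j=0.
\end{equation}
Here the equations with $j>p$ form a closed system. Let $y$ be any holomorphic
solution on $\widetilde B$ of the Euler equation
\begin{equation}\label{euler}
\prod_{p<j\le j_m}(z\p-\beta_j)\,y=0,\qquad\text{and put}\qquad
\hat y_j=z^{-j}\prod_{p<l<j}(z\p-\beta_l)\,y\quad(j>p).
\end{equation}
Then $(\hat y_j)_{j>p}$ solves that closed system, and $\hat y_j=0$ for $j>j_m$.

Suppose that for each $k$ we are given a solution $f^{(k)}$ of \eqref{lax}. We say
that this sequence \emph{approximates} $y$ if, on compact subsets of $\widetilde B$,
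it is bounded in $\ell^\infty$ and $f_j^{(k)}\to\hat y_j$ uniformly for each $j>p$.

Every $y$ has such a sequence. Indeed, prescribe $f_j^{(k)}(1)=\hat y_j(1)$ for $j>p$
and $f_j^{(k)}(1)=0$ for $j\le p$. This vector has finite support, so it lies in $X$
for every $k$. By Gronwall's inequality along rays and circles, $f^{(k)}$ converges
in $\ell^\infty$, locally uniformly, to the solution of \eqref{limit} with the same
initial value. By uniqueness, the components $j>p$ of the limit are the $\hat y_j$.

\medskip\noindent\textbf{Step 2.} \emph{Monodromy.}
If $f^{(k)}$ approximates $y$ and $Q$ is a polynomial, then $Q(T)f^{(k)}$
approximates $Q(T)y$. Taking $Q=P$ and using Lemma \ref{monodromy}, we find that
$P(T)y=0$ for every solution of the Euler equation.

Let $\beta$ be one of $\beta_{p+1},\dots,\beta_{j_m}$, and let
$\lambda=e^{2\pi\ii\beta}$. The choice $y=z^\beta$ gives $P(\lambda)=0$. If $\beta$
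occurred twice in this list, then $y=z^\beta\log z$ would be a solution with
$P(T)y=2\pi\ii\lambda P'(\lambda)z^\beta\ne0$. So the numbers in the list are
distinct.

Next take $Q(t)=P(t)/\big((t-\lambda)P'(\lambda)\big)$. Then $Q(T)z^\beta=z^\beta$,
and $(T-\lambda)Q(T)$ annihilates all solutions of \eqref{lax}. Replacing $f^{(k)}$
by $Q(T)f^{(k)}$, we may therefore approximate $z^\beta$ by solutions with
$Tf^{(k)}=\lambda f^{(k)}$.

\medskip\noindent\textbf{Step 3.} \emph{The Gram determinant.}
Choose such approximations of $z^{\beta_{j_1}},\dots,z^{\beta_{j_m}}$. For each $k$,
form $F_j$ and $G$ from them as in Lemma \ref{gram}, with $n=p+m$. We work on the
compact set $1\le r\le2$, $0\le\theta\le2\pi$. There $|F_j|\le C$ for all $j$ and
$k$, and $\varepsilon_k:=\sup_{j,z}q_j(z)\to0$. By \eqref{euler} and Vandermonde's
formula,
\begin{equation}\label{vander}
\det(F_{p+1},\dots,F_{p+m})\longrightarrow Vz^{\sum_l(\beta_{j_l}-p-l)},\qquad
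V=\prod_{l<l'}(\beta_{j_{l'}}-\beta_{j_l})\ne0.
\end{equation}
The Cauchy--Binet formula gives
\[
\frac{\det G}{h_{p+1}\cdots h_{p+m}}=\sum_{n_1<\dots<n_m\le p+m}
\ \prod_{l=1}^m\frac{h_{n_l}}{h_{p+l}}\cdot\big|\det(F_{n_1},\dots,F_{n_m})\big|^2.
\]
In each term $n_l\le p+l$, and $h_{n_l}/h_{p+l}\le\varepsilon_k^{\,p+l-n_l}$ because
$h_j/h_{j+1}=q_j$. So the terms other than $(n_1,\dots,n_m)=(p+1,\dots,p+m)$ add up
to at most $C\big((1-\varepsilon_k)^{-m}-1\big)=o(1)$. By \eqref{vander}, $\det G>0$
for large $k$, and
\[
\log\det G=-\sum_{l=1}^mw_{p+l}+2\sum_{l=1}^m(\beta_{j_l}-p-l)\log|z|+\log V^2+o(1).
\]
Proposition \ref{neck}(b) gives
$\langle w_j\rangle_2-\langle w_j\rangle_1\to2(\beta_j-j)\log2$. Letting $k\to\infty$
in \eqref{mono} and using \eqref{conc}, we obtain
\[
\sum_{l=1}^m(\beta_{j_l}-\beta_{p+l})\ge-s_{p+m}.
\]
Since $\sum_{l=1}^m(\beta_{p+l}-\alpha_{p+l})=s_{p+m}-s_p$ by \eqref{sab}, this is
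\eqref{K}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{explicit}]
Put $\xi_i=\mu_i-\frac12(\sigma_i-\sigma_3)$ for $i=1,2$. Identity \eqref{P} reads
\[
(\sigma_1-\sigma_3)^2+(\sigma_2-\sigma_3)^2
=4(\mu_1\sigma_1+\mu_2\sigma_2+2\mu_3\sigma_3).
\]
As $\mu_1+\mu_2+2\mu_3=4$, this is the stated formula for $\sigma_3$. The maps
$\fR_1,\fR_2,\fR_3$ send $(\xi_1,\xi_2)$ to $(-\xi_1,\xi_2)$, $(\xi_1,-\xi_2)$ and
$(4-\xi_2,4-\xi_1)$ respectively. They preserve the union of the eight listed
classes. This union contains $(\mu_1,\mu_2)$, which corresponds to
$\bm\sigma=\mathbf{0}$. Now apply Theorem \ref{main}.
\end{proof}

\section{The sinh-Gordon equation and higher rank}\label{sec-other}

The proof of Theorem \ref{main} used the matrix $A$ only through \eqref{fold}, and it
never used the value of $N$. It therefore proves the following statement, in which
$\bm\sigma$ and $\Gamma(\bm\mu)$ are again defined by \eqref{mass} and \eqref{refl}.

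\begin{theorem}\label{general}
Let $\iota$ be an $N$-periodic map from $\Z$ onto a finite set $J$, and let
$(a_{ij})_{i,j\in J}$ satisfy \eqref{fold}. Let $\gamma_i>-1$, and let $\mathbf{u}^k$
be solutions in $B_1$ of
\[
\Delta u_i^k+\sum_{j\in J}a_{ij}e^{u_j^k}=4\pi\gamma_i\delta_0\quad(i\in J),\qquad
\sum_{n=1}^Nu^k_{\iota(n)}=C_k,
\]
where the $C_k$ are constants. If \eqref{hyp} holds for all $i\in J$, then
$\bm\sigma\in\Gamma(\bm\mu)$.
\end{theorem}

The period $1,2$ gives the singular sinh-Gordon equation
$\Delta u+e^u-e^{-u}=4\pi\gamma\delta_0$ with $|\gamma|<1$. The period
$1,2,\dots,r+1$ gives the system of type $\mathbf{A}_r^{(1)}$. The period
$1,2,\dots,r+1,r,\dots,2$ gives the system called $\mathbf{C}^t$ in \cite{CNY}. In
the last two cases $(a_{ij})$ is half of the matrix used in \cite{CNY}, which amounts
to adding $\log2$ to each unknown. So the integer corrections in
\cite[Section 7]{CWYZ} and in the two local mass theorems of \cite{CNY} can also be
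taken to be zero.

\end{document}
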